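\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand\id{\mathsf{id}}
\newcommand\true{\mathsf{true}}
\newcommand\false{\mathsf{false}}
\newcommand\calH{\mathcal H}
\newcommand\calE{\mathcal E}
\newcommand\calF{\mathcal F}
\newcommand\calG{\mathcal G}
\newcommand\calR{\mathcal R}
\newcommand\XX{\mathbf X}
\newcommand\YY{\mathbf Y}
\newcommand\SKIP{\mathbf{skip}}
\newcommand\abort{\mathbf{abort}}
\newcommand\apply[2]{\mathbf{apply}\ #1\ \mathbf{to}\ #2}
\newcommand\ifte[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand\while[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2}
\newcommand\den[1]{\llbracket#1\rrbracket}
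\newcommand\denb[1]{\llbracket#1\rrbracket^{\bot}}
\newcommand\res[1]{\mathord{\downarrow}_{#1}}
\newcommand\resd[1]{\mathord{\downarrow}^{*}_{#1}}
\newcommand\jgen[4]{\{#1\}\ #2\overset{\mathsf{gen}}{\sim}#3\ \{#4\}}
\newcommand\jany[4]{\{#1\}\ #2\overset{\mathsf{any}}{\sim}#3\ \{#4\}}

\title{A Short Soundness Proof for\\ Quantum Relational Hoare Logic with Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof that the rules of expectation-qRHL (Li and Unruh, ICALP 2021) are sound.
  It covers generic, total, semipartial, and partial correctness at once, in Hilbert spaces of any
  dimension. One lemma takes the place of the five loop arguments in the original proof, and no
  reduction to pure states or to subcouplings is needed. As a by-product, the same rules hold for
  the closed notion of separability and for entangled couplings.
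\end{abstract}

\section{Introduction}

Quantum relational Hoare logic (qRHL) \cite{qrhl} compares two quantum programs by means of a
coupling of their final states. Li and Unruh \cite{LU} made it quantitative by taking
expectations, i.e., positive operators \cite{DP}, as pre- and postconditions. Roughly, their
judgment $\{A\}\,c\sim d\,\{B\}$ says that every separable coupling of the inputs can be answered
by a separable coupling of the outputs, such that the expected value of $B$ afterwards is at least
that of $A$ before. The programs need not terminate. Depending on the value given to
non-termination, one obtains total, semipartial, or partial correctness, each an instance of one
generic judgment. The main result of \cite{LU} is that the rules in Figure~\ref{fig:rules} are
sound for all of these.

The difficulty lies in the loops. One cannot just unroll a loop and take a limit of couplings,
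because the separable states of \cite{LU} do not form a closed set \cite{HSW}. The original proof
first reformulates the judgments in terms of pure states and subcouplings. It then gives five
arguments for loops, according to whether the rule is one- or two-sided and to how
non-termination is valued.

In this work, we derive the whole result from the definitions, with three observations:
\begin{itemize}
\item Running the two programs independently gives a coupling. This proves the axioms.
\item Couplings for the branches of a case distinction can be added. This proves the if-rules.
\item A loop is a case distinction in which one branch leads back to the start. At every stage,
  take the couplings that have already left the loop, and add an \emph{independent} run on what is
  still inside. This sum has exactly the right marginals. What stays inside forever is accounted
  for by a single product state. This proves all while-rules.
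\end{itemize}
The notion of correctness matters for loops only when we ask what that last product state is worth.

\paragraph{Related work.}
The closest work is \cite{LU}, which contains the only earlier proof of the theorem that we know.
From there we take the idea of applying the premise for the loop body repeatedly and summing what
leaves the loop (already used in \cite{qrhl}), and that of completing a coupling by a product
state. Telescoping the invariant is standard in quantum Hoare logic \cite{ying}. Independent runs
appear as the ``backward'' property in \cite{qotl}. Loop rules that go beyond lockstep execution, as
our Lemma~\ref{lem:loop} does, are known for probabilistic programs \cite{xprhl}, and so are
couplings with an explicit divergence element \cite{erhl}. The quantum logics of
\cite{rqpd,qotl,infdim} allow entangled couplings, so their soundness theorems do not provide the
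separable ones needed here. Moreover, \cite{rqpd,qotl} work in finite dimension and \cite{infdim}
assumes termination. We use no result from any of these papers in the proof.
Appendix~\ref{sec:compare} compares our proof with the original one.

\paragraph{Organization.}
Sections~\ref{sec:prelim}--\ref{sec:qrhl} recall notation, programs, and judgments.
Section~\ref{sec:rules} states the rules and the theorem, and Section~\ref{sec:soundness} proves it.
Section~\ref{sec:other} treats other notions of coupling.

\section{Preliminaries: Memories, Operations, and Marginals}\label{sec:prelim}

\paragraph{Memories.}
Let $\calH$ be the Hilbert space of all program variables. Its dimension is arbitrary. Let
$\calH_\bot:=\calH\oplus\mathbb C\lvert\bot\rangle$, where $\lvert\bot\rangle$ stands for
non-termination, and let $P$ and $P_\bot$ be the projectors onto the two summands. Operators are
bounded, and $\leq$ is the Loewner order. Operators on $\calH$ and $\calH\otimes\calH$ are silently
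extended by zero to $\calH_\bot$ and $\calH_\bot\otimes\calH_\bot$. A \emph{state} is a positive
trace-class operator, not necessarily normalized. Sums and limits of states are taken in trace
norm. A series of states converges iff the series of their traces does.

\paragraph{Operations.}
An \emph{operation} is a map $\calE(\rho)=\sum_jK_j\rho K_j^*$ with $\sum_jK_j^*K_j\leq\id$, for any
index set. It is a \emph{channel} if it preserves the trace. Its dual $\calE^*(A)=\sum_jK_j^*AK_j$
satisfies $\tr\calE^*(A)\rho=\tr A\,\calE(\rho)$. The operation $\calE\otimes\calF$ is given by the
tensor products of the operators $K_j$ of $\calE$ with those of $\calF$.

\paragraph{Marginals.}
A state $\rho$ on $\calH_\bot\otimes\calH_\bot$ has the left marginal $\tr_2\rho$ and the right
marginal $\tr_1\rho$. For operations $\calE,\calF$,
\begin{equation}\label{eq:marg}
  \tr_2(\calE\otimes\calF)(\rho)\leq\calE(\tr_2\rho),
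  \qquad\text{with equality if $\calF$ is a channel,}
\end{equation}
and symmetrically for $\tr_1$. (Tested against an operator $A\geq0$, the left side gives
$\tr(\calE^*(A)\otimes\calF^*(\id))\rho$. And $\calF^*(\id)\leq\id$, with equality for channels.)
We write $\rho\approx\sigma$ if $\rho$ and $\sigma$ have the same two marginals. This relation is
compatible with sums and implies $\tr\rho=\tr\sigma$. By \eqref{eq:marg}, it is preserved by tensor
products of channels.

\paragraph{Separability.}
A state is \emph{separable} if it is a countable sum of product states $\alpha\otimes\beta$. We will
only use the following immediate consequence:
\begin{itemize}
\item[(S)] Product states are separable. Separability is preserved by convergent countable sums, by
  operations of the form $\calE\otimes\calF$, and by the unitary $\mathsf{SWAP}$ that exchanges the
  two factors.
\end{itemize}

\section{Quantum programs}\label{sec:programs}

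\paragraph{Syntax.}
The programs of \cite{LU} are
\[
  c,d::=\SKIP\mid\abort\mid\apply U\XX\mid\XX\leftarrow\psi\mid c;d
  \mid\ifte{M[\XX]}cd\mid\while{M[\XX]}c .
\]
Here $U$ is an isometry, $\psi$ a unit vector, and $M=(M_\true,M_\false)$ a measurement, all on the
variables $\XX$. Operators on $\XX$ act as the identity on the other variables and vanish on
$\lvert\bot\rangle$. Thus $M_\true^*M_\true+M_\false^*M_\false=P$. We define
\[
  \res t(\rho):=M_t\rho M_t^*\quad(t=\true,\false),\qquad
  \res\bot(\rho):=P_\bot\rho P_\bot,\qquad
  \res{\not\bot}(\rho):=P\rho P .
\]

\paragraph{Semantics.}
Each program denotes an operation $\den c$ on $\calH$. We view it as an operation on $\calH_\bot$
that first applies $\res{\not\bot}$. With $e$ ranging over an orthonormal basis for $\XX$,
\begin{gather*}
  \den\SKIP=\res{\not\bot},\qquad \den\abort=0,\qquad \den{c;d}=\den d\circ\den c,\\
  \den{\apply U\XX}(\rho)=U\rho U^*,\qquad
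  \den{\XX\leftarrow\psi}(\rho)=\textstyle\sum_e(\psi e^*)\rho(\psi e^*)^*,\\
  \den{\ifte{M[\XX]}cd}=\den c\circ\res\true+\den d\circ\res\false,\\
  \den{\while{M[\XX]}c}=\textstyle\sum_{k\geq0}\res\false\circ(\den c\circ\res\true)^k .
\end{gather*}
The program $c$ is \emph{terminating} if $\tr\den c(\rho)=\tr P\rho$ for all $\rho$.

\paragraph{Explicit non-termination.}
Sending the missing trace to $\lvert\bot\rangle$ turns $\den c$ into a channel:\footnote{The second
  summand is given by the operators $\lvert\bot\rangle e^*\sqrt{\id-\den c^*(\id)}$, with $e$ ranging
  over an orthonormal basis of $\calH_\bot$.}
\[
  \denb c(\rho):=\den c(\rho)+\bigl(\tr\rho-\tr\den c(\rho)\bigr)P_\bot .
\]
This is the only trace-preserving map that differs from $\den c$ by multiples of $P_\bot$. In
particular, $\denb{c;d}=\denb d\circ\denb c$, and $\denb c=\den c+\res\bot$ for terminating $c$. The
\emph{independent run} of two programs is the channel
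\[
  \den{c,d}:=\denb c\otimes\denb d .
\]

\paragraph{Splittings.}
A \emph{splitting} of $c$ is a finite family $(\calE_t,c_t)$ of operations and programs with
$\denb c=\sum_t\denb{c_t}\circ\calE_t$. We need four of them.

\begin{lemma}\label{lem:split}
  The following are splittings. In each, $\sum_t\calE_t^*$ fixes $P$ and $P_\bot$.
  \begin{enumerate}
  \item[(a)] Of any $c$: the single pair $(\id,c)$.
  \item[(b)] Of any $c$: $(\res{\not\bot},c)$, $(\res\bot,c)$.
  \item[(c)] Of $\ifte{M[\XX]}{c_\true}{c_\false}$: $(\res t,c_t)$ for $t=\true,\false,\bot$, with
    arbitrary $c_\bot$.
  \item[(d)] Of $w=\while{M[\XX]}c$: $(\res\true,\ c;w)$, $(\res\false,\SKIP)$, $(\res\bot,\SKIP)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  That $P$ and $P_\bot$ are fixed is immediate from the definition of the $\res t$. Hence
  $\sum_t\denb{c_t}\circ\calE_t$ preserves the trace. It differs by multiples of $P_\bot$ from
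  $\sum_t\den{c_t}\circ\calE_t$, which is the denotation of the program being split. (For (d),
  separate the term $k=0$ of the series.)
\end{proof}

\section{qRHL with expectations}\label{sec:qrhl}

\paragraph{The generic judgment.}
An \emph{expectation} is a positive operator on $\calH\otimes\calH$. A \emph{$\bot$-expectation} is a
positive operator on $\calH_\bot\otimes\calH_\bot$ that commutes with $P\otimes\id$ and
$\id\otimes P$.

\begin{definition}\label{def:gen}
  $\jgen AcdB$ holds iff for every separable $\rho$ on $\calH_\bot\otimes\calH_\bot$ there is a
  separable $\sigma$ with
  \[
    \sigma\approx\den{c,d}(\rho)\qquad\text{and}\qquad\tr A\rho\leq\tr B\sigma .
  \]
  We call $\sigma$ a \emph{witness for $\rho$}.
\end{definition}

By \eqref{eq:marg}, the first condition says that $\sigma$ has the marginals $\denb c(\tr_2\rho)$ and
$\denb d(\tr_1\rho)$. So this is Definition~4 of \cite{LU}. It is stated there for
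$\bot$-expectations $A,B$, but it makes sense for all positive operators, and our lemmas hold for those.

\paragraph{Total, semipartial, and partial correctness.}
These notions (Definitions~5--7 of \cite{LU}) add a fixed reward $T$ for non-termination to both
sides of the judgment.

\begin{definition}\label{def:any}
  For expectations $A,B$, the judgment $\jany AcdB$ means $\jgen{A+T}cd{B+T}$, where
  \[
    T:=0\ \ (\mathsf{any}=\mathsf{tot}),\qquad
    T:=P_\bot\otimes P_\bot\ \ (\mathsf{any}=\mathsf{semi}),\qquad
    T:=\id-P\otimes P\ \ (\mathsf{any}=\mathsf{par}).
  \]
\end{definition}

We also allow $\mathsf{any}=\mathsf{gen}$. In that case $T:=0$, and $A,B$ range over
$\bot$-expectations.

\section{Description of the rules}\label{sec:rules}

Figure~\ref{fig:rules} combines the rules of \cite[Figure~1]{LU} with their generic versions from
\cite[Section~6]{LU}. There, $U_1:=U\otimes\id$ acts on the left memory, and
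$\resd t:=(\res t\otimes\id)^*$ and $\resd{t,u}:=(\res t\otimes\res u)^*$, with the measurement $M$ on
the left and $N$ on the right. The right-hand versions of the one-sided rules follow by
\textsc{Sym}.

\begin{figure}[t]
\small
\begin{mathpar}
  \inferrule[Skip]{ }{\jany A\SKIP\SKIP A}
  \and
  \inferrule[ExFalso]{ }{\jany 0cdB}
  \and
  \inferrule[Apply1]{ }{\jany{U_1^*AU_1+\resd\bot(A)}{\apply U\XX}\SKIP A}
  \and
  \inferrule[Init1]{ }{\jany{\id_{\XX_1}\otimes(\psi^*\otimes\id)A(\psi\otimes\id)+\resd\bot(A)}
    {\XX\leftarrow\psi}\SKIP A}
  \and
  \inferrule[Seq]{\jany A{c_1}{d_1}B\\ \jany B{c_2}{d_2}C}{\jany A{c_1;c_2}{d_1;d_2}C}
  \and
  \inferrule[Conseq]{A'\leq A\\ \jany AcdB\\ B\leq B'}{\jany{A'}cd{B'}}
  \and
  \inferrule[Sym]{\jany AcdB}
    {\jany{\mathsf{SWAP}^*A\,\mathsf{SWAP}}dc{\mathsf{SWAP}^*B\,\mathsf{SWAP}}}
  \and
  \inferrule[Scale]{\jany AcdB\\ \lambda\in[0,1]}{\jany{\lambda A}cd{\lambda B}}
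  \and
  \inferrule[If1]{\jany{A_t}{c_t}dB\ \text{ for all }t}
    {\jany{\textstyle\sum_t\resd t(A_t)}{\ifte{M[\XX]}{c_\true}{c_\false}}dB}
  \and
  \inferrule[JointIf9]{\jany{A_{t,u}}{c_t}{d_u}B\ \text{ for all }t,u}
    {\jany{\textstyle\sum_{t,u}\resd{t,u}(A_{t,u})}{\ifte{M[\XX]}{c_\true}{c_\false}}
      {\ifte{N[\YY]}{d_\true}{d_\false}}B}
  \and
  \inferrule[JointIf]{\jany{A_t}{c_t}{d_t}B\ \text{ for }t=\true,\false}
    {\jany{\textstyle\sum_{t=\true,\false}\resd{t,t}(A_t)}{\ifte{M[\XX]}{c_\true}{c_\false}}
      {\ifte{N[\YY]}{d_\true}{d_\false}}B}
  \and
  \inferrule[While1]{\jany Ac\SKIP{\resd\true(A)+\resd\false(B)}\\ \text{the loop is terminating}}
    {\jany{\resd\true(A)+\resd\false(B)}{\while{M[\XX]}c}\SKIP B}
  \and
  \inferrule[JointWhile]{\jany Acd{\resd{\true,\true}(A)+\resd{\false,\false}(B)}\\
      \text{one of the loops is terminating}}
    {\jany{\resd{\true,\true}(A)+\resd{\false,\false}(B)}{\while{M[\XX]}c}{\while{N[\YY]}d}B}
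\end{mathpar}
\caption{The rules. For $\mathsf{tot}$, $\mathsf{semi}$, $\mathsf{par}$, the terms $\resd\bot(A)$ are
  zero, and $t,u$ range over $\true,\false$. For $\mathsf{gen}$, the indices in \textsc{If1} and
  \textsc{JointIf9} also take the value $\bot$ (with arbitrary $c_\bot,d_\bot$), and \textsc{Scale}
  allows all $\lambda\geq0$. The first summand in \textsc{Init1} is zero where the left memory is
  $\lvert\bot\rangle$.}
\label{fig:rules}
\end{figure}

\begin{theorem}[Li and Unruh]\label{thm:main}
  The rules in Figure~\ref{fig:rules} are sound for
  $\mathsf{any}=\mathsf{gen},\mathsf{tot},\mathsf{semi},\mathsf{par}$. They remain sound if the
  termination premise is replaced by $A\leq\id$, in \textsc{While1} for $\mathsf{par}$, and in
  \textsc{JointWhile} for $\mathsf{semi}$ and $\mathsf{par}$.
\end{theorem}

\section{Soundness of the rules}\label{sec:soundness}

We treat the four logics together. All states constructed below are separable by (S).

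\subsection{Basic rules}

\begin{proof}[Proof of \textsc{Conseq}, \textsc{Sym}, \textsc{Seq}]
  For \textsc{Conseq}, keep the witness. For \textsc{Sym}, swap the input and swap its witness back;
  $T$ is invariant under swapping. For \textsc{Seq}, take a witness $\sigma$ for $\rho$ from the first
  premise and a witness $\tau$ for $\sigma$ from the second. The inequalities compose, and
  \[
    \tau\approx\den{c_2,d_2}(\sigma)\approx\den{c_2,d_2}\bigl(\den{c_1,d_1}(\rho)\bigr)
    =\den{(c_1;c_2),(d_1;d_2)}(\rho).\qedhere
  \]
\end{proof}

\begin{lemma}[Independent runs]\label{lem:indep}
  $\jgen{\den{c,d}^*(B)+T}cd{B+T}$ holds for all $c,d$ and all $B\geq0$.
\end{lemma}

\begin{proof}
  The state $\den{c,d}(\rho)$ is a witness, provided that $T\leq\den{c,d}^*(T)$. The dual of $\denb c$
  fixes $\id$ and maps $P$ to $\den c^*(\id)\leq P$. So it maps $P_\bot$ to an operator $\geq P_\bot$.
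  The same holds for $d$. Hence $\den{c,d}^*$ fixes $\id$, decreases $P\otimes P$, and increases
  $P_\bot\otimes P_\bot$. This covers all choices of $T$.
\end{proof}

\begin{proof}[Proof of \textsc{ExFalso}, \textsc{Skip}, \textsc{Apply1}, \textsc{Init1}]
  \textsc{ExFalso} follows from Lemma~\ref{lem:indep} and \textsc{Conseq}. In the other three rules,
  the left program $c$ is terminating, so $\denb c=\den c+\res\bot$. The dual of
  $\id\otimes\denb\SKIP$ fixes $A$, since $A$ commutes with $\id\otimes P$. Therefore
  \[
    \den{c,\SKIP}^*(A)=(\den c\otimes\id)^*(A)+\resd\bot(A).
  \]
  By the definition of $\den c$, this is the preexpectation of the respective rule. (For
  \textsc{Skip}, use that $A$ commutes with $P\otimes\id$. For \textsc{Init1}, use
  $\sum_eee^*=\id_{\XX_1}$.) So these rules are instances of Lemma~\ref{lem:indep}.
\end{proof}

\subsection{Case distinctions}

Take splittings $(\calE_t,c_t)$ of $c$ and $(\calF_u,d_u)$ of $d$ from Lemma~\ref{lem:split}. For
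$i=(t,u)$, let $\calG_i:=\calE_t\otimes\calF_u$, $c_i:=c_t$, and $d_i:=d_u$. We call
$(\calG_i,c_i,d_i)$ a \emph{joint splitting} of $c,d$. It satisfies
\begin{equation}\label{eq:joint}
  \den{c,d}=\sum_i\den{c_i,d_i}\circ\calG_i
  \qquad\text{and}\qquad
  \sum_i\calG_i^*(T)=T .
\end{equation}
The second identity holds because $T$ is a sum of tensor products of $P$ and $P_\bot$.

\begin{lemma}[Case distinction]\label{lem:case}
  If $\jgen{A_i}{c_i}{d_i}B$ for all $i$, then $\jgen{\sum_i\calG_i^*(A_i)}cdB$.
\end{lemma}

\begin{proof}
  Given $\rho$, take a witness for $\calG_i(\rho)$ from the $i$-th premise. By \eqref{eq:joint}, the sum
  of these witnesses is a witness for $\rho$.
\end{proof}

\begin{proof}[Proof of \textsc{If1}, \textsc{JointIf9}, \textsc{JointIf}]
  Use splitting (c) for each if-statement, and (a) for the program $d$ in \textsc{If1}. For each index
  $i$ for which the rule has no premise, set $A_i:=0$ and get the premise from \textsc{ExFalso}. Apply
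  Lemma~\ref{lem:case} to the preexpectations $A_i+T$ and the postexpectation $B+T$. By
  \eqref{eq:joint}, the resulting preexpectation is $\sum_i\calG_i^*(A_i)+T$, as required.
\end{proof}

\begin{proof}[Proof of \textsc{Scale}]
  A generic judgment can be multiplied by any $\lambda\geq0$ without changing the witnesses. This
  settles $\mathsf{gen}$. In the other logics $\lambda\leq1$, so multiplying the premise and using
  \textsc{Conseq} gives $\jgen{\lambda A}cd{\lambda B+T}$. Apply Lemma~\ref{lem:case} with splitting (b)
  on both sides. Use this judgment for $i=(\not\bot,\not\bot)$, and $\jgen Tcd{\lambda B+T}$ from
  \textsc{ExFalso} for the other three indices. The resulting preexpectation is $\lambda A+T$.
\end{proof}

\subsection{While rules}

Let $w=\while{M[\XX]}c$, with splitting (d). On the right, we have a program $v$ with ``body'' $d$,
in one of two ways:
\begin{itemize}
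\item \emph{One-sided:} $v=d=\SKIP$, with splitting (a). Let $D:=P_\bot\otimes\id$.
\item \emph{Two-sided:} $v=\while{N[\YY]}d$, with splitting (d). Let $D:=P_\bot\otimes P_\bot$.
\end{itemize}
Let $(\calG_i,c_i,d_i)$ be the joint splitting of $w,v$, and let $0$ denote the index at which all
guards are $\true$. So $\calG_0$ is $\res\true\otimes\id$ or $\res\true\otimes\res\true$, and in both
cases $\den{c_0,d_0}=\den{w,v}\circ\den{c,d}$.

The next lemma is Lemma~\ref{lem:case}, except that branch $0$ only has to restore the
preexpectation.

\begin{lemma}[Loops]\label{lem:loop}
  Let $I:=\sum_i\calG_i^*(A_i)$. Assume
  \[
    \jgen{A_0}cdI\qquad\text{and}\qquad\jgen{A_i}{c_i}{d_i}B\quad\text{for all }i\neq0 .
  \]
  Assume further that (i) $w$ is terminating or $v$ is a terminating loop, or that (ii) $A_0\leq\id$ and
  $B\geq D$. Then $\jgen IwvB$.
\end{lemma}

\begin{proof}
  Let $\calR:=\den{w,v}$ and fix a separable $\rho_0$. Given $\rho_n$, let $\rho_{n+1}$ be a witness for
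  $\calG_0(\rho_n)$ from the first premise. Let $\sigma_n$ be the sum, over $i\neq0$, of witnesses for
  $\calG_i(\rho_n)$ from the other premises. Then
  \begin{align}
    \calR(\rho_n)
    &\overset{\eqref{eq:joint}}=
      \sum_{i\neq0}\den{c_i,d_i}\bigl(\calG_i(\rho_n)\bigr)
      +\calR\bigl(\den{c,d}(\calG_0(\rho_n))\bigr)
      \overset{(*)}\approx\sigma_n+\calR(\rho_{n+1}),\label{eq:step1}\\
    \tr I\rho_n
    &\leq\tr B\sigma_n+\tr A_0\calG_0(\rho_n)
      \leq\tr B\sigma_n+\tr I\rho_{n+1}.\label{eq:step2}
  \end{align}
  Here $(*)$ uses that $\calR$, a tensor product of channels, preserves $\approx$.

  Taking traces in \eqref{eq:step1} gives $\tr\rho_n=\tr\sigma_n+\tr\rho_{n+1}$. So
  $\sigma:=\sum_n\sigma_n$ converges, and $\tr\rho_n$ decreases to some $m\geq0$. Iterating
  \eqref{eq:step1} gives $\calR(\rho_0)\approx\sum_{k<n}\sigma_k+\calR(\rho_n)$. Hence the marginals of
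  $\calR(\rho_n)$ converge to
  \[
    \mu_1:=\tr_2\bigl(\calR(\rho_0)-\sigma\bigr),\qquad\mu_2:=\tr_1\bigl(\calR(\rho_0)-\sigma\bigr),
  \]
  which are therefore states of trace $m$. Iterating \eqref{eq:step2} gives
  $\tr I\rho_0\leq\tr B\sigma+\tr A_0\calG_0(\rho_n)$ for all $n$. Since
  $\tr\calG_0(\rho_n)=\tr\rho_{n+1}\to m$, we get
  \begin{equation}\label{eq:value}
    \tr I\rho_0\leq\tr B\sigma+\lVert A_0\rVert\,m .
  \end{equation}

  We now identify $\mu_1$. Let $\alpha_n:=\tr_2\rho_n$. By \eqref{eq:marg},
  $\alpha_{n+1}=\denb c(\tr_2\calG_0(\rho_n))\leq\denb c(\res\true(\alpha_n))$. By induction,
  $P\alpha_nP\leq(\den c\circ\res\true)^n(P\alpha_0P)$. Thus
  \[
    \den w(\alpha_n)\leq\sum_{k\geq n}\res\false\circ(\den c\circ\res\true)^k(\alpha_0)
    \xrightarrow{\ n\to\infty\ }0,
  \]
  because the sum is a tail of the series for $\den w(\alpha_0)$. It follows that
  $\mu_1=\lim_n\denb w(\alpha_n)=mP_\bot$. If $w$ is terminating, it also follows that $m=0$, since then
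  $\tr\calG_0(\rho_n)\leq\tr P\alpha_n=\tr\den w(\alpha_n)\to0$. In the two-sided case, the same argument
  applies on the right: $\mu_2=mP_\bot$, and $m=0$ if $v$ is terminating.

  The state $P_\bot\otimes\mu_2$ has the marginals $\mu_1,\mu_2$. Hence
  $\sigma+P_\bot\otimes\mu_2\approx\calR(\rho_0)$. By \eqref{eq:value}, this state is a witness for
  $\rho_0$ if $\tr B(P_\bot\otimes\mu_2)\geq\lVert A_0\rVert\,m$. In case (i), this holds because $m=0$.
  In case (ii), $\tr B(P_\bot\otimes\mu_2)\geq\tr D(P_\bot\otimes\mu_2)=m\geq\lVert A_0\rVert\,m$.
\end{proof}

\begin{proof}[Proof of \textsc{While1}, \textsc{JointWhile}]
  Apply the one-sided or two-sided case of Lemma~\ref{lem:loop} with the postexpectation $B+T$. As
  preexpectations, take $A+T$ at index $0$, take $B+T$ at the index where all guards are $\false$, and
  take $T$ at all other indices. By \eqref{eq:joint}, $I$ is the invariant of the rule plus $T$. So the
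  first premise of the lemma is the premise of the rule, and the others are \textsc{Skip} and
  \textsc{ExFalso}.

  The termination premise of the rule is (i). If instead $A\leq\id$ for an expectation $A$, then
  $A+T\leq\id$, because $A\leq P\otimes P$ and $T\leq\id-P\otimes P$. So (ii) holds whenever $T\geq D$.
  This is the case for $\mathsf{par}$ in the one-sided rule, and for $\mathsf{semi}$ and $\mathsf{par}$
  in the two-sided rule.
\end{proof}

This proves Theorem~\ref{thm:main}.

\section{Other notions of coupling}\label{sec:other}

Holevo, Shirokov, and Werner \cite{HSW} call a state separable if it lies in the trace-norm closure of
the set used above. A footnote in \cite[Section~2]{LU} leaves open whether the reasoning rules survive
this change. Those of Figure~\ref{fig:rules} do.

\begin{corollary}
  Theorem~\ref{thm:main} remains true if, in Definition~\ref{def:gen}, both $\rho$ and $\sigma$ range over
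  the trace-norm closure of the separable states. It also remains true if both range over all states.
\end{corollary}

\begin{proof}
  The proof of Theorem~\ref{thm:main} used separability only through (S). The set of all states clearly
  satisfies (S). So does the closure, because it is a closed convex cone, and operations and swapping
  are continuous.
\end{proof}

\appendix

\section{Comparison with Li and Unruh}\label{sec:compare}

We refer to the full version of \cite{LU}.

\begin{itemize}
\item \textbf{Preparations.} The original proof relies on four lemmas that restate the judgments for
  pure product inputs and for subcouplings. We need none of them, and we never decompose a state into
  pure ones. Our preparation consists of the identities in Lemma~\ref{lem:split}.

\item \textbf{Loops.} There are separate proofs in \cite{LU} for \textsc{While1}, \textsc{JointWhile},
  \textsc{While1Par}, \textsc{JointWhilePar}, and \textsc{JointWhileSemi}. The last two build increasing
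  sequences of subcouplings while tracking inequalities between their traces. All five are instances of
  Lemma~\ref{lem:loop}, where the exact relation \eqref{eq:step1} does this bookkeeping. The invariant
  of that lemma may be nonzero on $\lvert\bot\rangle$, unlike those of the generic loop rules. This is why
  it also gives the partial and semipartial rules, with either side condition.

\item \textbf{Semipartial correctness.} The proof of \textsc{JointWhileSemi} in \cite{LU} starts from a
  criterion for validity. It asks for a separable $\sigma$ whose marginals are bounded by the outputs
  $\xi_1,\xi_2$ of the two programs, such that
  $\tr A\rho\leq\tr B\sigma+\min\{\tr\xi_1,\tr\xi_2\}-\tr\sigma$. This is not correct as printed: for
  $c=d=\SKIP$, $A=\id$, and $B=0$, the choice $\sigma=0$ meets the criterion, but the judgment is false.
  Our proof does not use the criterion, and shows that the rule itself holds as stated.
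\end{itemize}

\end{document}
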